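# Semiclassical Spectral Form Factor to All Orders in the GOE to GSE Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

A weak spin-orbit coupling drives the level statistics of a chaotic system from the GOE (Gaussian Orthogonal Ensemble) class to the GSE (Gaussian Symplectic Ensemble) class. Modelling the spin by Brownian motion, Nagao and Saito calculated two terms of the small time expansion of the form factor in this transition, and conjectured that random matrices give the same terms. In this paper we prove the agreement to all orders, for any spin and for couplings that need not be isotropic. The periodic orbit series converges below half the orbital Heisenberg time, and its analytic continuation equals the random matrix form factor up to that Heisenberg time. At all times, the random matrix form factor is given by a series in the transition parameter with infinite radius of convergence. For spin 1/2 the third and fourth order terms are evaluated explicitly.

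## 1 Introduction

The level correlations of a classically chaotic system are expected to depend only on its symmetries [1]. With time reversal invariance, they follow the GOE when the spin is decoupled from the orbital motion. They follow the GSE when a spin 1/2 is strongly coupled to it.

Periodic orbit theory explains this behaviour through the form factor. Berry obtained the first term of its small time expansion [2], Sieber and Richter the second [3], and Müller et al. all the others [4, 5]. Strongly coupled spins were treated in [4, 6], and Braun extended the GSE result beyond the Heisenberg time [7]. Parametric correlations and the transition caused by a magnetic field were studied in [8, 9, 10]. For transitions ending in the unitary class, exact random matrix formulas are available for comparison [11].

Much less is known about the GOE to GSE transition. Nagao and Saito [12] represented the spin evolution by Brownian motion. They reproduced three terms of the known parametric form factor within the GSE class. For the GOE to GSE transition they found

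$$K(\tau)=2\tau\,(1+3e^{-2aT})+2\tau^2\{1+(6aT-9)e^{-2aT}\}+\cdots, \tag{1.1}$$

where $a$ is the spin diffusion rate, $T$ is the period, and $\tau$ is $T$ in units of the Heisenberg time including spin. They proposed (1.1) as a conjecture for the corresponding random matrix model [13, 14]. The first term agrees with Pandey's small $\tau$ relation [15], as noted in [16], where transport formulas were also compared with numerical data. A Wigner surmise for the spacing distribution is given in [17]. We know of no random matrix derivation of the second term, and of no result at higher orders.

In this paper the whole periodic orbit series is shown to converge and to give the random matrix form factor. The spin and the coupling matrices are arbitrary, and the two correlated spectra may have different couplings. The precise statements are (A), (B) and (C) at the end of §4. The series itself rests on the usual semiclassical hypotheses. We take it as given, and make no claim about individual chaotic systems.

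Some of our tools are known. Encounter diagrams were related to sigma models in [4, 5], and in [10] for the Abelian case of a magnetic field. Related matrix models appear in [18]. The use of loop equations for moment bounds follows [19]. Our uniqueness argument is an elementary formal counterpart of the characterization of bulk statistics by loop equations in [20]. The new steps are the summation of the non-Abelian encounter factors, and an expansion in the coupling that converges uniformly in the matrix size. Replicas are used only to extract coefficients of polynomials.

The periodic orbit series is defined in §2. In §3 it is reduced to a recursion with a unique solution. In §4 we construct the random matrix form factor and find the same recursion. Spin 1/2 is treated in §5, and §6 is a summary.

## 2 Periodic Orbit Theory for a Chaotic System with Spin

We put $\hbar=1$ and measure time in units of the Heisenberg time of the orbital motion. The orbital level density is then $1/2\pi$. For two spectra labelled $+$ and $-$, the trace formula gives the form factor

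$$\mathcal K(T)=\Big\langle\sum_{\gamma,\gamma'}(\mathrm{tr}\,\Delta^+_\gamma)(\mathrm{tr}\,\Delta^-_{\gamma'})A_\gamma A^*_{\gamma'}e^{i(S_\gamma-S_{\gamma'})}\,\delta\Big(T-\frac{T_\gamma+T_{\gamma'}}2\Big)\Big\rangle. \tag{2.1}$$

Here $A_\gamma$, $S_\gamma$, $T_\gamma$ and $\Delta^\pm_\gamma$ are the amplitude, action, period and spin evolution matrix of the orbit $\gamma$.

Let $J^\pm_\mu$ be a finite family of real antisymmetric $d\times d$ matrices. Along an orbit segment, the spin obeys the Stratonovich equation

$$d\Delta^\pm=\sqrt a\,\sum_\mu J^\pm_\mu\Delta^\pm\circ d\xi_\mu,\qquad \Delta^\pm(0)=1, \tag{2.2}$$

with independent standard Brownian motions $\xi_\mu$. Segments that are close in phase space share the same noise, and distant segments are independent. Reversing a segment replaces $\Delta$ by $\Delta^{-1}=\Delta^\top$.

For the isotropic model of [12] with spin $S$, we take $J^\pm_\mu$ to be $i\sqrt2\,S_\mu$, written as a real matrix of size $d=2(2S+1)$. Passing to real matrices doubles each trace. The form factor normalized as in [12] is therefore

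$$K(\tau)=\frac{\mathcal K(T)}{4(2S+1)},\qquad T=(2S+1)\tau. \tag{2.3}$$

For a $d\times d$ matrix $b$, define

$$\mathrm{ad}_\mu b=J^+_\mu b-bJ^-_\mu,\qquad \mathcal M=-\frac12\sum_\mu \mathrm{ad}_\mu^2 .$$

The noise average along a segment of duration $T$ is

$$\langle\langle\,\Delta^+b\,(\Delta^-)^\top\rangle\rangle=e^{-aT\mathcal M}b. \tag{2.4}$$

Hence the diagonal approximation to (2.1) is $2T\,\mathrm{Tr}\,e^{-aT\mathcal M}$.

An off-diagonal pair of type $\alpha$ has $L$ loops and $V$ encounters. The $r$-th encounter contains $l_r\ge2$ segments of duration $t_r$, and $L=\sum_r l_r$. Put

$$I_\alpha=\int_{T_j>0}dT_1\cdots dT_L\;\delta\Big(T-\sum_jT_j-\sum_rl_rt_r\Big)\,\langle\langle\,\mathrm{tr}\,\Delta^+_\gamma\;\mathrm{tr}\,\Delta^-_{\gamma'}\rangle\rangle .$$

In our units, the periodic orbit series of [12, §3] reads

$$\mathcal K_{\rm SC}(T)=2T\,\mathrm{Tr}\,e^{-aT\mathcal M}+2T^2\sum_\alpha\frac1{N_\alpha}\frac{\partial^VI_\alpha}{\partial t_1\cdots\partial t_V}\Big|_{t=0}=\sum_{n\ge1}T^nk_n(aT). \tag{2.5}$$

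The factor $1/N_\alpha$ removes overcounting. Equivalently, one sums with weight $1/L$ over the structures of [4], in which one encounter segment of $\gamma$ is marked as the first. For $n\ge2$, the coefficient $k_n$ comes from the finitely many pairs with $L-V+1=n$. Each $k_n$ is an entire function. At this stage (2.5) is a formal series.

## 3 Off-diagonal Contributions to All Orders

### 3.1 Generating Function of the Orbit Pairs

Let us take the Laplace transform of (2.5) term by term, with variable $\epsilon$. The end of a loop carries one spin index of $\gamma$ and one of $\gamma'$, so we can regard it as a $d\times d$ matrix. By (2.4), each loop contributes $(\epsilon+a\mathcal M)^{-1}$.

In an $l$-encounter, $\gamma$ joins the $i$-th left port to the $i$-th right port, and $\gamma'$ joins it to the $(i+1)$-th. Attach matrices $b_i$ and $b_i'$ to the left and right ports. The encounter then contributes the multilinear form

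$$\frac{\partial}{\partial t}\Big[e^{-l\epsilon t}\Big\langle\Big\langle\mathrm{tr}\prod_{i=1}^l b_i'^{\,\top}\Delta^+(t)\,b_i\,\Delta^-(t)^\top\Big\rangle\Big\rangle\Big]_{t=0}. \tag{3.1}$$

It is invariant under cyclic shifts. It is also invariant under the exchange of left and right, because inversion preserves the law of $(\Delta^+,\Delta^-)$. When all its arguments equal $B$, (2.2) reduces it to

$$-l\epsilon\,\mathrm{Tr}(BB^\top)^l+\frac a2\sum_\mu\partial_s^2\,\mathrm{Tr}(B_sB^\top)^l\Big|_{s=0},\qquad B_s=e^{s\,\mathrm{ad}_\mu}B. \tag{3.2}$$

Now let $B$ be a real $M_+\times M_-$ matrix with $M_\pm=\nu_\pm d$, on which the $J^\pm_\mu$ act blockwise. Dividing (3.2) by its symmetry number $2l$ and summing over $l\ge1$, we obtain $-\mathcal S$, where

$$\mathcal S=\frac\epsilon2Y+\frac a4\sum_\mu\partial_s^2\log\det(1-B_sB^\top)\Big|_{s=0},\qquad Y=\sum_{l\ge1}\mathrm{Tr}(BB^\top)^l. \tag{3.3}$$

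Define $Z=\int dB\,e^{-\mathcal S}$ by its Wick expansion. The term $l=1$ gives the propagator $(\epsilon+a\mathcal M)^{-1}$, and the other terms give the vertices (3.1). Each closed row index line yields $\nu_+$, and each closed column index line yields $\nu_-$. The coefficient $[\nu_+\nu_-]$ thus selects the graphs consisting of one orbit and one partner.

A graph enters $\log Z$ with weight $1/|\mathrm{Aut}|$. Choosing a first segment and a direction of $\gamma$ turns it into $2L/|\mathrm{Aut}|$ distinct structures. Its weight in $\sum_\alpha N_\alpha^{-1}$ is therefore $2/|\mathrm{Aut}|$. Multiplication by $T^2$ becomes $\partial_\epsilon^2$, so the Laplace transform of (2.5) is

$$\widehat{\mathcal K}_{\rm SC}(\epsilon)=4\,\partial_\epsilon^2\,[\nu_+\nu_-]\log Z. \tag{3.4}$$

The Gaussian determinant supplies the diagonal term $2\,\mathrm{Tr}(\epsilon+a\mathcal M)^{-2}$.

To simplify (3.3), we introduce

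$$W=\begin{pmatrix}0&B\\B^\top&0\end{pmatrix},\quad \Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J_\mu=\begin{pmatrix}J^+_\mu&0\\0&J^-_\mu\end{pmatrix},\quad \Phi=\frac12\,\frac{1+W}{1-W}.$$

The matrix $\Phi$ is symmetric. Since $\Lambda W=-W\Lambda$, it satisfies

$$\Phi\Lambda\Phi=\Lambda/4,\qquad \mathrm{Tr}\,\Phi_{\pm\pm}=M_\pm/2+Y. \tag{3.5}$$

Fix $\mu$, and write $\dot B=\mathrm{ad}_\mu B$ and $\dot W=[J_\mu,W]$. The function $\log\det(1-B_sB_{s'}^\top)$ depends only on $s-s'$. We may therefore replace $\partial_s^2$ in (3.3) by $-\partial_s\partial_{s'}$, which gives

$$\mathrm{Tr}\big[\dot B^\top(1-BB^\top)^{-1}\dot B(1-B^\top B)^{-1}\big]=\tfrac12\mathrm{Tr}\big[\dot W(1-W^2)^{-1}\big]^2 .$$

Using $[J_\mu,\Phi]=(1-W)^{-1}\dot W(1-W)^{-1}$ and then (3.5), we can rewrite this as

$$-\tfrac12\mathrm{Tr}\big([J_\mu,\Phi]\Lambda\big)^2=-\mathrm{Tr}(\Lambda J_\mu\Phi)^2+\tfrac14\mathrm{Tr}J_\mu^2 .$$

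Up to an additive constant, the encounter factors thus sum to

$$\mathcal S=\frac\epsilon2Y-aU(\Phi),\qquad U(\Phi)=\frac14\sum_\mu\mathrm{Tr}(\Lambda J_\mu\Phi)^2. \tag{3.6}$$

The quantity $4\partial_\epsilon^2\log Z$ is the variance of $Y$. The mean of $Y$ is divisible by $\nu_+\nu_-$. Hence (3.4) and (3.5) give

$$\frac{d^2}4+\widehat{\mathcal K}_{\rm SC}(\epsilon)=\sum_{j\ge0}\frac{a^j}{j!}\,[\nu_+\nu_-]\,\big\langle\mathrm{Tr}\,\Phi_{++}\,\mathrm{Tr}\,\Phi_{--}\,U(\Phi)^j\big\rangle_0 . \tag{3.7}$$

Here $\langle\cdot\rangle_0$ is the normalized formal average with weight $e^{-\epsilon Y/2}$. The denominator $\langle e^{aU}\rangle_0$ drops out, because it equals 1 at $\nu_\pm=0$ and the numerator is divisible by $\nu_+\nu_-$.

### 3.2 Recursion Relations

Give each index of $\Phi$ the sign of the corresponding entry of $\Lambda$. By Wick's theorem,

$$\langle\Phi_{i_1j_1}\cdots\Phi_{i_kj_k}\rangle_0=\sum_\pi\delta_\pi\,w(\pi). \tag{3.8}$$

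Here $\pi$ runs over the pairings of the $2k$ index positions, and $\delta_\pi$ equates paired indices. Each $w(\pi)$ is a series in $1/\epsilon$ whose coefficients are polynomials in $M_\pm$.

A pairing arranges the factors into cycles. We write $[\sigma_1\cdots\sigma_l]$ for a cycle $\Phi_{i_1i_2}\cdots\Phi_{i_li_1}$ in which $i_k$ has sign $\sigma_k$. Then $w(\pi)$ is the average of the corresponding product $\Pi$ of cycles, with all indices distinct. From now on, $w(\Pi)$ denotes its value at $M_\pm=0$. Carrying out the index sums in (3.7), we find

$$\frac{d^2}4+\widehat{\mathcal K}_{\rm SC}(\epsilon)=\sum_{j\ge0}a^j\sum_\Pi e_j(\Pi)\,w(\Pi). \tag{3.9}$$

The inner sum is finite, and the numbers $e_j(\Pi)$ depend only on the $J^\pm_\mu$.

We next derive two relations for $w$. Let $i$ be a $+$ index and $j$ a $-$ index. Let $E$ be the symmetric matrix with entries 1 at $(i,j)$ and $(j,i)$, and zero elsewhere. The vector field $\delta W=E-WEW$ has divergence $-(M_++M_-)B_{ij}$, and it acts as

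$$\delta\Phi=E\Phi+\Phi E,\qquad \delta Y=2\Phi_{ij}.$$

At $M_\pm=0$, integration by parts therefore gives $\epsilon\langle\Phi_{ij}O\rangle_0=\langle\delta O\rangle_0$. Choose $O$ so that $\Phi_{ij}O$ is a product of cycles. The variation replaces the remaining $i$ by $j$, or the remaining $j$ by $i$. For any word $\omega$, possibly empty, we obtain

$$\epsilon\,w([+-\omega]\,\Pi)=w([+\omega]\,\Pi)+w([-\omega]\,\Pi). \tag{3.10}$$

This relation reduces all cycles to the pure cycles $[\sigma^l]$.

For the second relation, let $\Pi$ be a product of pure cycles. Replace one factor $\Phi$ of $[\sigma^l]$ by $\Phi\Lambda\Phi=\Lambda/4$, and apply (3.8) to the new summation index. There are three cases.

- If its two positions are paired together, a factor $M_\pm$ arises and the term vanishes.
- If they are paired with the $k$-th index of the same cycle, the two possible pairings give $[\sigma^k][\sigma^{l+1-k}]$ and $[\sigma^{l+1}]$.
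- If they are paired with an index of another cycle, both pairings merge the two cycles.

Consequently

$$w\Big(\Big\{\sum_{k=1}^l[\sigma^k][\sigma^{l+1-k}]+l[\sigma^{l+1}]-\frac{\delta_{l1}}4\Big\}\Pi\Big)+2\sum_{[\sigma'^m]\in\Pi}\sigma\sigma'm\;w\Big([\sigma^l\sigma'^{\,m+1}]\frac{\Pi}{[\sigma'^m]}\Big)=0. \tag{3.11}$$

Finally, define the centred cycles $[\sigma^l]^\circ=[\sigma^l]-\delta_{l1}/2$. The degree of a product is the sum of its lengths. Since $\Phi-1/2=O(B)$ and $B$ scales as $\epsilon^{-1/2}$,

$$w(1)=1,\qquad w(\Pi^\circ)=O(\epsilon^{-q/2})\quad\text{for a centred product of degree }q. \tag{3.12}$$

Let us show that (3.10)–(3.12) determine $w$ as a formal series. In centred variables, the curly bracket in (3.11) is $[\sigma^l]^\circ$ plus terms of degree $l+1$. Thus (3.11) expresses any nonconstant centred product through centred products of higher degree and mixed terms. By (3.10), the mixed terms carry a factor $1/\epsilon$.

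Suppose that two solutions differ. Let $\epsilon^{-k}$ be the lowest order at which they differ on some centred product. By (3.12), such products have degree at most $2k$, so we can choose one of maximal degree. All the terms expressing it agree at order $\epsilon^{-k}$, which is a contradiction.

## 4 Parametric Random Matrix Theory

Let $H_0$ be an $N\times N$ GOE matrix with off-diagonal variance $4N$. Its level density at the origin tends to $1/2\pi$. Let $X_\mu$ be independent real antisymmetric matrices with standard Gaussian entries. We consider the real symmetric matrices

$$H^\pm=H_0\otimes1_d+\sqrt a\,\sum_\mu X_\mu\otimes J^\pm_\mu. \tag{4.1}$$

The form factor $\mathcal K_{\rm RM}$ at the centre of the spectrum is defined by

$$\lim_{N\to\infty}\mathbb E\Big[\int\varphi(T)\,\mathrm{Tr}\,e^{-iTH^+}dT\int\psi(T')\,\mathrm{Tr}\,e^{iT'H^-}dT'\Big]=\int\varphi\,\psi\,\mathcal K_{\rm RM}\,dT \tag{4.2}$$

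for $\varphi,\psi\in C_c^\infty(0,\infty)$. The test functions provide the usual windows in energy and time. The existence of the limit is proved below. Constants $C$ are independent of $N$ and of the order of expansion.

### 4.1 Moments of the GOE Resolvents

For $\sigma=\pm$, put

$$g_\sigma=(\zeta_\sigma+i\sigma H_0)^{-1},\qquad \mathrm{Re}\,\zeta_\sigma=\eta>0,\qquad \epsilon=\zeta_++\zeta_- .$$

In this section $[\sigma_1\cdots\sigma_l]$ means $\mathrm{Tr}\,g_{\sigma_1}\cdots g_{\sigma_l}$. The resolvent identity $\epsilon g_+g_-=g_++g_-$ is then (3.10).

Gaussian integration by parts in $\mathbb E[\mathrm{Tr}(i\sigma H_0g_\sigma^l)\,\Pi]$ gives (3.11) for $\mathbb E$, with one replacement:

$$\frac{\delta_{l1}}4\ \longrightarrow\ \frac{[\sigma^{l-1}]-\zeta_\sigma[\sigma^l]}{4N},\qquad[\sigma^0]=N. \tag{4.3}$$

We first need uniform bounds. From $\mathrm{Tr}\,g_\sigma g_\sigma^\dagger=\mathrm{Re}[\sigma]/\eta$ and $\|g_\sigma\|\le1/\eta$, we have

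$$\big|[\sigma_1\cdots\sigma_l]\big|\le\eta^{1-l}\big(|[+]|+|[-]|\big). \tag{4.4}$$

Take $\zeta_+=\bar\zeta_-=\zeta$ for the moment, and put $m=[+]$ and $P=m^2+\zeta m/4N-1/4$. For a polynomial $h(m,\bar m)$, the relation with $l=1$ reads

$$\mathbb E[Ph]=-\mathbb E\big\{[++]\,h+2[+++]\,\partial_mh-2[+--]\,\partial_{\bar m}h\big\}. \tag{4.5}$$

The choice $h=m^{q-2}\bar m^q$, with $q\ge2$, gives

$$\mathbb E|m|^{2q}\le\Big(\frac{|\zeta|}{4N}+\frac1\eta\Big)\mathbb E|m|^{2q-1}+\Big(\frac14+\frac{4q}{\eta^2}\Big)\mathbb E|m|^{2q-2}.$$

If $|\zeta|\le8N$ and $\eta\ge q$, Hölder's inequality yields $\mathbb E|m|^{2q}\le C^q$. If $|\zeta|>8N$, then $|m|\le1/2$ unless $\|H_0\|>6N$. That event has probability at most $Ce^{-N/C}$, and $|m|\le N/\eta$ always holds, so the same bound follows. For any fixed $\eta$ and $q$, this argument also gives a bound independent of $N$.

Let $\Pi$ be a product of $F$ traces containing $Q$ resolvents in total. Combining the moment bound with (4.4), we obtain

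$$|\mathbb E\,\Pi|\le C^F\eta^{F-Q}\qquad\text{for }\eta\ge\max(F,2), \tag{4.6}$$

uniformly in $N$ and $\mathrm{Im}\,\zeta_\pm$.

For the limit $N\to\infty$ we use the classical bulk correlations of the GOE [21]. The correlation functions converge locally uniformly. The Fourier transforms of the limiting cluster functions are half traces of cyclic products of

$$f(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix}\ \ (|p|<\tfrac12),\qquad f(p)=\begin{pmatrix}0&0\\-1/p&0\end{pmatrix}\ \ (|p|>\tfrac12).$$

In terms of $\varrho(u)=\sum_je^{-iux_j}$, where $x_j$ are the levels, this means that the limiting cumulant of $\varrho(u_1),\dots,\varrho(u_r)$ is $\delta(\sum u_i)\,\mathcal C_r(u)$, with

$$\mathcal C_r(u)=\sum(-1)^{k-1}\int dp\;\tfrac12\mathrm{tr}\big[f(p+s_1)\cdots f(p+s_k)\big]. \tag{4.7}$$

The sum runs over the partitions of $\{1,\dots,r\}$ into any number $k$ of cyclically ordered blocks. The shift $s_i$ is the sum of the $u$'s in the first $i$ blocks.

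Resolvents decay slowly, so the use of (4.7) needs justification. At real $\zeta=R\ge2$, (4.5) with $h=\bar P$ gives $\mathbb E|P|^2\le C/R$ for large $N$. Since $\mathrm{Re}\,m\ge0$, it follows that

$$\limsup_{N\to\infty}\mathbb E\,|m(R)-1/2|^2\le C/R .$$

The traces $\mathrm{Tr}(g_\sigma(\zeta)-g_\sigma(R))$ and $\mathrm{Tr}\,g_\sigma^l$ with $l\ge2$ are linear statistics of functions decaying as $x^{-2}$. Their parts with $|x|>x_0$ are bounded by a constant times $\mathrm{Re}\,m(x_0)/x_0$. Their joint moments therefore converge to those given by (4.7). We then let $R\to\infty$, using the moment bounds and dominated convergence. The same argument applies to traces at several spectral parameters.

The limiting mean of $[\sigma^l]$ is thus $\delta_{l1}/2$. For $r\ge2$, the limiting cumulant of $[\sigma_1^{l_1}],\dots,[\sigma_r^{l_r}]$ vanishes unless both signs occur. If they do, it is the Laplace transform of

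$$T^{q-2}\int d\vartheta\;\prod_i\frac{\vartheta_i^{\,l_i-1}}{(l_i-1)!}\;\mathcal C_r(T\sigma_1\vartheta_1,\dots,T\sigma_r\vartheta_r),\qquad q=\sum_il_i. \tag{4.8}$$

Here $\vartheta_i\ge0$, and the $\vartheta_i$ of each sign add up to 1. Expanding moments in cumulants and using (3.10), we get

$$\lim_{N\to\infty}\mathbb E\,\Pi=\text{const}+\int_0^\infty e^{-\epsilon T}\,h_\Pi(T)\,dT. \tag{4.9}$$

The function $h_\Pi$ is a finite sum of convolutions of the functions (4.8) and powers of $T$.

### 4.2 Analyticity Below the Heisenberg Time

The sum (4.7) has at most $2^r(r-1)!$ terms. The entries of $f$ are bounded, and the integrand vanishes unless some argument lies in $(-1/2,1/2)$. Hence

$$|\mathcal C_r|\le C^r(r-1)!. \tag{4.10}$$

In (4.8) the shifts are $s_i=T\hat s_i$, where the $\hat s_i$ span an interval of length $\ell\le1$. Suppose that $0<T<1$. All arguments lie in $(-1/2,1/2)$ for $p$ in an interval of length $1-T\ell$, and there the integrand is 1.

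The rest of the integral comes from two disjoint intervals, on which the arguments straddle $1/2$ or $-1/2$. On them we put $p=\pm1/2+Tv$. The range of $v$ is independent of $T$, and so is the branch of $f$ in each factor. The only denominators have the form $1/2+Ty$ with $0\le y\le1$. Therefore the restriction of (4.8) to $0<T<1$ continues analytically to

$$\mathcal D=\mathbb C\setminus(-\infty,-1/2].$$

The bound (4.10) persists on each compact subset of $\mathcal D$ that is star-shaped about 0. Convolution along rays then continues $h_\Pi$ to an analytic function $\tilde h_\Pi$ on $\mathcal D$.

We now bound $h_\Pi$ and $\tilde h_\Pi$ by polynomials in $|T|$ with nonnegative coefficients. Let $q_\pm$ be the total lengths of each sign in (4.8). The weights there integrate to $1/\{(q_+-1)!\,(q_--1)!\}$. Hence (4.8) is at most

$$C^r(r-1)!\,\frac{(2|T|)^{q-2}}{(q-2)!}.$$

At $\epsilon=2\eta$, the Laplace transform of this majorant is at most $C^r(r-1)!\,\eta^{1-q}$. The means obey the same bound with $r=1$. Summing over the partitions of $F$ pure traces gives

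$$C^F\eta^{-Q}\,\eta(\eta+1)\cdots(\eta+F-1)\le(2C)^F\eta^{F-Q}\qquad(\eta\ge F).$$

This bound extends to mixed traces, since each use of (3.10) lowers $Q$ by one and costs $2/\epsilon=1/\eta$. A polynomial with nonnegative coefficients is at most $2\eta e^{2\eta|T|}$ times its Laplace transform at $2\eta$. We conclude that

$$|h_\Pi(T)|,\ |\tilde h_\Pi(T)|\le C^F\eta^{F-Q+1}e^{2\eta|T|}\qquad\text{for every }\eta\ge F. \tag{4.11}$$

The first bound holds for $T\ge0$, and the second on compact subsets of $\mathcal D$.

### 4.3 Expansion in the Transition Parameter

Put $G_\sigma=(\zeta_\sigma+i\sigma H^\sigma)^{-1}$. We first identify the Taylor coefficients in $a$ of $\mathbb E[\mathrm{Tr}\,G_+\mathrm{Tr}\,G_-]$.

For fixed $H_0$, introduce $M_++M_-$ vectors $\phi_i\in\mathbb R^N$ with the normalized weight $\exp(-\frac12\sum_i\phi_i^\top g_{\sigma_i}^{-1}\phi_i)$. Set $\Phi_{ij}=\phi_i\cdot\phi_j$. Wick's theorem gives (3.8), with $w(\pi)$ replaced by the corresponding product of traces. The perturbation in (4.1) multiplies the weight by

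$$\exp\Big(-\frac{i\sqrt a}2\sum_\mu\phi^\top(X_\mu\otimes\Lambda J_\mu)\,\phi\Big). \tag{4.12}$$

The average of (4.12) over the $X_\mu$ is $e^{aU(\Phi)}$, with the same $U$ as in (3.6).

Alternatively, we can multiply (4.12) by $\mathrm{Tr}\,\Phi_{++}\mathrm{Tr}\,\Phi_{--}$ and integrate over $\phi$ first. This gives $\nu_+\nu_-\mathrm{Tr}\,G_+\mathrm{Tr}\,G_-$ times determinant ratios raised to the powers $\nu_\pm/2$. At each order in $a$ the result is a polynomial in $\nu_\pm$, and the ratios do not affect its coefficient of $\nu_+\nu_-$. The index sums are those that led from (3.7) to (3.9). Hence, for every $N$,

$$[a^j]\;\mathbb E[\mathrm{Tr}\,G_+\mathrm{Tr}\,G_-]=\sum_\Pi e_j(\Pi)\,\mathbb E\,\Pi. \tag{4.13}$$

To estimate this sum, expand the $G_\sigma$ directly and contract the $2j$ matrices $X_\mu$, using $\mathbb E[X_{xy}X_{uv}]=\delta_{xu}\delta_{yv}-\delta_{xv}\delta_{yu}$. Each contraction has $Q=2j+2$ resolvents in $F\le j+2$ traces. Its spin factor, summed over the $\mu$'s, is at most $C^{j+1}$.

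Suppose that $k$ of the matrices belong to $G_+$, and let $\eta$ be an integer. With signs dropped, the sum of $\eta^F$ over the contractions is

$$\mathbb E[\mathrm{Tr}\,\Xi^k\,\mathrm{Tr}\,\Xi^{2j-k}]\le\eta^2\,\mathbb E\|\Xi\|^{2j}\le\eta^2C^j(\eta+j)^j. \tag{4.14}$$

Here $\Xi$ is an $\eta\times\eta$ GOE matrix with unit off-diagonal variance. The last step is Gaussian concentration of its norm.

We are free to use a different $\eta$ at each order, and we choose $\eta=j+2$. By (4.6) and (4.14), the coefficient (4.13) is at most $C^{j+1}\eta^{-j}$, uniformly in $N$ and $\mathrm{Im}\,\zeta_\pm$. Now define

$$\mathcal K_j=\sum_\Pi e_j(\Pi)\,h_\Pi,\qquad \tilde{\mathcal K}_j=\sum_\Pi e_j(\Pi)\,\tilde h_\Pi. \tag{4.15}$$

By (4.11) and (4.14),

$$|\mathcal K_j(T)|,\ |\tilde{\mathcal K}_j(T)|\le C^{j+1}/j! \tag{4.16}$$

on compact subsets of $[0,\infty)$ and of $\mathcal D$, respectively.

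To return to (4.2), we write

$$\int\varphi(T)e^{-iTH^+}dT=\int\varphi_\eta(y)\,G_+(\eta+iy)\,dy,\qquad\varphi_\eta(y)=\frac1{2\pi}\int\varphi(T)e^{(\eta+iy)T}dT,$$

and similarly for $\psi$. Since $\varphi$ is smooth and compactly supported, $\|\varphi_\eta\|_{L^1}\le C^\eta$. At finite $N$ the expectation in (4.2) is entire in $a$, because the norms $\|X_\mu\|$ have Gaussian tails. Its $j$-th coefficient is bounded by $C^{j+1}/j!$, independently of $N$.

By (4.9) and dominated convergence, this coefficient tends to $\int\varphi\psi\,\mathcal K_j\,dT$. The constant in (4.9) drops out, since $\varphi(0)=0$. We can therefore sum over $j$. The limit (4.2) exists, locally uniformly in $a$, and $\mathcal K_{\rm RM}=\sum_ja^j\mathcal K_j$.

### 4.4 Comparison with the Semiclassical Series

Expand $h_\Pi$ at $T=0$ and transform term by term. This turns (4.9) into a formal series in $1/\epsilon$. These series satisfy (3.10). They satisfy (3.11), because the right side of (4.3) tends to $\delta_{l1}/4$ in every moment. They also satisfy (3.12), because by (4.8) a cumulant of degree $q\ge2$ is $O(\epsilon^{1-q})$, and $q-1\ge q/2$.

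By the uniqueness shown in §3.2, these series equal $w(\Pi)$. Comparing (3.9) with (4.15), we see that the Taylor series of $\tilde{\mathcal K}_j$ is the coefficient of $a^j$ in (2.5).

In particular, $\tilde{\mathcal K}_j$ vanishes at least to order $j+1$ at $T=0$. By the maximum principle, $\tilde{\mathcal K}_j(T)/T^j$ also obeys a bound of the form (4.16). Therefore

$$\mathcal F(T,\lambda)=\sum_{j\ge0}\lambda^j\,\tilde{\mathcal K}_j(T)/T^j$$

is holomorphic on $\mathcal D\times\mathbb C$. Its Taylor coefficients in $T$ are the $k_n(\lambda)$. We have proved the following statements for every choice of the $J^\pm_\mu$.

**(A)** *The form factor (4.2) exists for all $a\ge0$. For all $T>0$ it is the convergent series $\sum_ja^j\mathcal K_j(T)$, with coefficients given by (4.7), (4.8) and (4.15).*

**(B)** *For every complex $\lambda$, the periodic orbit series $\sum_nT^nk_n(\lambda)$ converges for $|T|<1/2$. Its sum $\mathcal F(T,\lambda)$ continues analytically to $\mathbb C\setminus(-\infty,-1/2]$.*

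**(C)** *For all $a\ge0$ and $0<T<1$, we have $\mathcal K_{\rm RM}(T)=\mathcal F(T,aT)$.*

Neither range can be enlarged in general. At $a=0$ we have $\mathcal F=d^2\{2T-T\log(1+2T)\}$. This function is singular at $T=-1/2$, and it ceases to be the GOE form factor beyond $T=1$.

## 5 The GOE to GSE Transition

The model proposed in [12] is Dyson's Brownian motion of a self-dual quaternion matrix $H$, started from a GOE matrix $H_{\rm in}$:

$$P(H\,|\,H_{\rm in})\propto\exp\Big[-2\,\frac{\mathrm{Tr}(H-e^{-t}H_{\rm in})^2}{1-e^{-2t}}\Big],\qquad P(H_{\rm in})\propto e^{-\mathrm{Tr}H_{\rm in}^2/2}.$$

The real component of $H$ is a GOE matrix with off-diagonal variance $(1+3e^{-2t})/8$. The other three components are antisymmetric, with variance $(1-e^{-2t})/8$. After rescaling, this is exactly (4.1) for spin 1/2, with

$$a=\frac{8N(1-e^{-2t})}{1+3e^{-2t}}\simeq4Nt. \tag{5.1}$$

Statements (A)–(C) therefore apply as $N\to\infty$ with $Nt$ fixed. The terms displayed in (1.1) are the first two terms of (2.5), so the conjecture follows. By (2.3), the full series converges for $\tau<1/4$, and its continuation is exact for $\tau<1/2$.

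We can now evaluate the higher terms on the random matrix side, where the calculation is short. We use a cumulant form of the hierarchy for Dyson's Brownian motion (compare [15]).

Put $\theta=2a$. Completing the perturbation in (4.1) to a GSE matrix changes the variance of $H_0$ by a relative amount $O(1/N)$. This does not affect the limiting Taylor coefficients in $\theta$. The $N$ distinct eigenvalues then evolve in $\theta$ with the generator [13]

$$\frac\kappa2\sum_i\partial_i^2+\sum_{i\ne j}\frac{\partial_i}{x_i-x_j},\qquad\kappa=\frac12 .$$

With $\kappa=2$, the same generator describes the addition of a GOE matrix, which leaves the bulk GOE statistics unchanged.

For $u>0$, the generator maps $\varrho(u)$ to

$$-\frac u2\int_0^u\varrho(v)\varrho(u-v)\,dv+\frac{1-\kappa}2u^2\varrho(u).$$

On a product $\varrho(u)\varrho(v)$ it also produces the cross term $-\kappa uv\,\varrho(u+v)$. The mean of $\varrho(v)$ is $\delta(v)$. Half of it counts at each end of the integral, since the mean of $[\sigma]$ is $1/2$.

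Write $\mathcal C_2(u)$ for $\mathcal C_2(u,-u)$, and $\mathcal C_3(v,v')$ for $\mathcal C_3(v,v',-u)$ with $u=v+v'$. Put $D(u)=\mathcal C_2(u)-\kappa u$. Order by order in $\theta$, the cumulants satisfy

$$\partial_\theta\mathcal C_2=-u\,\mathcal C_2+\kappa u^2+(1-\kappa)u^2\mathcal C_2-u\int_0^u\mathcal C_3(v,u-v)\,dv, \tag{5.2}$$

$$\partial_\theta\mathcal C_3=-u\,\mathcal C_3-uD(v)D(v')-\kappa vv'D(u)+\frac{1-\kappa}2(u^2+v^2+v'^2)\,\mathcal C_3+\mathcal R. \tag{5.3}$$

Each term of $\mathcal R$ is one argument times a single integral of $\mathcal C_4$.

We count powers of the arguments with $x=\theta u$ fixed. Relative to its damping term, the equation for $\mathcal C_r$ contains $\mathcal C_r$ and $\mathcal C_{r\pm1}$ with one extra power. It also contains the products $\mathcal C_{r'}\mathcal C_{r''}$ with $r'+r''=r+1$. Formula (4.7) gives $\mathcal C_r(0)=0$ for $r\ge2$. Iterating the stationary equations with $\kappa=2$ then gives $\mathcal C_r=O(u^{r-1})$ at $\theta=0$. By induction on the power of $\theta$, the evolution preserves this property. Thus $\mathcal R=O(u^5)$, and it does not contribute to the orders needed here.

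The stationary equations give the initial values

$$\mathcal C_2=2u-2u^2+2u^3-\tfrac83u^4+\cdots,\qquad\mathcal C_3=4uvv'+\cdots. \tag{5.4}$$

For $\kappa=1/2$ we write

$$\mathcal C_2=\sum_{n\ge1}u^nc_n(x),\qquad\int_0^u\mathcal C_3\,dv=\sum_{n\ge3}u^ns_n(x).$$

With $c_0=1$ and $s_1=s_2=0$, (5.2) becomes

$$c_n'+c_n=\tfrac12c_{n-1}-s_n. \tag{5.5}$$

The first two solutions are

$$c_1=\tfrac12(1+3e^{-x}),\qquad c_2=\tfrac14\{1+(3x-9)e^{-x}\}.$$

Next put $\mathcal C_3=uvv'(y_0+y_1+\cdots)$, where $y_0=0$ and $y_1=4$ at $\theta=0$. The two lowest orders of (5.3) are

$$(\partial_\theta+u)\,y_0=-3e^{-x},$$

$$(\partial_\theta+u)\,y_1=\frac{u^2+v^2+v'^2}4\,y_0-\frac32\big\{v'e^{-\theta v}c_2(\theta v')+ve^{-\theta v'}c_2(\theta v)\big\}-\frac u2c_2(x).$$

Their solutions are $y_0=-3\theta e^{-x}$ and

$$y_1=-\frac18-\frac38\big(e^{-\theta v}+e^{-\theta v'}\big)+e^{-x}\Big\{\frac{39}8+\frac92x-\frac{\theta^2}{16}\big(15v^2+15v'^2+9u^2\big)\Big\}.$$

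Integration over $v$ gives

$$s_3=-\frac x2e^{-x},\qquad s_4=-\frac1{48}-\frac{3\{x-2+(x+2)e^{-x}\}}{4x^3}+\frac{13+12x-3x^2}{16}\,e^{-x}.$$

We insert these into (5.5) and solve with the initial values (5.4). Because of the Kramers degeneracy, $K(\tau)=2\,\mathcal C_2(2\tau)$. With $x=2aT$, the result is

$$\begin{aligned}K(\tau)={}&2\tau\,(1+3e^{-x})+2\tau^2\big\{1+(3x-9)e^{-x}\big\}+2\tau^3\Big\{1+\Big(15-9x+\frac72x^2\Big)e^{-x}\Big\}\\&+2\tau^4\Big\{\frac43+12\,\frac{1-(1+x)e^{-x}}{x^2}-\Big(50-2x+\frac{21}2x^2-\frac{13}6x^3\Big)e^{-x}\Big\}+O(\tau^5).\end{aligned} \tag{5.6}$$

The first two terms reproduce (1.1) without any use of orbits. By (C), the other two are the sums over all orbit pairs of third and fourth order. The first three coefficients approach their GSE values exponentially in $x$, whereas the fourth does so only as $x^{-2}$.

There are three simple checks. At $x=0$, (5.6) is the degenerate GOE series $8\tau-16\tau^2+32\tau^3-\frac{256}3\tau^4$. As $x\to\infty$, it becomes the GSE series $2\tau+2\tau^2+2\tau^3+\frac83\tau^4$. Lastly, subtracting (5.2) with $\kappa=2$ from (5.2) with $\kappa=1/2$ gives

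$$\partial_\theta\mathcal C_2\big|_{\theta=0}=\tfrac32u^2\{K_{\rm GOE}(u)-1\}\qquad(u>0).$$

The slopes at $x=0$ of all four coefficients agree with this identity.

## 6 Summary

We have summed the periodic orbit series for a chaotic system whose spin undergoes Brownian motion. For any spin and any coupling matrices, the series converges for $T<1/2$. Its continuation equals the form factor of the random matrix model (4.1) up to the orbital Heisenberg time $T=1$. This proves the conjecture of Nagao and Saito and extends it to all orders. For spin 1/2, the next two terms are given in (5.6).

Beyond the Heisenberg time, the random matrix form factor is still determined by the convergent series in (A). We have not obtained a closed form or a semiclassical derivation in that range.
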